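# The energy landscape of the quantum approximate optimization algorithm on the Ising ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantum approximate optimization algorithm (QAOA) for the Ising ring in a transverse field. We prove that every stationary point of the energy is either a global minimum or has a direction of negative curvature. This holds for all depths, ring lengths and non-negative fields. Hence there are no false local minima, and gradient descent reaches a global minimum from almost every starting point. In zero field this establishes a numerical finding of Wang, Hadfield, Jiang and Rieffel. We also calculate the minimum energy. For $p$ layers and at least $2p+2$ spins it is attained by exactly $2^p$ sets of angles, as conjectured by Dreyer, Bejan and Granet.

**KEY WORDS:** Ising chain, exactly solved models, variational quantum algorithms, optimization landscapes

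**Contents.** 1 Introduction · 2 The energy of the circuit · 3 Calculation of the minimum energy · 4 The stationary points · 5 Gradient descent · 6 Critical behaviour · 7 Summary · A Two properties of polynomials · B The zeros of $W$

## 1 Introduction

Wang, Hadfield, Jiang and Rieffel [1] studied the QAOA of Farhi, Goldstone and Gutmann [2] on the antiferromagnetic Ising ring. Their numerical searches over the angles of the circuit found no local optima other than the global ones. The same circuit, with a transverse field included in the energy, has since become a standard test of variational quantum algorithms [3].

Take a ring of $L\ge3$ spins, with Pauli operators $X_j,Y_j,Z_j$, and set

$$H=-H_Z-gH_X,\qquad H_Z=\epsilon\sum_{j=1}^LZ_jZ_{j+1},\qquad H_X=\sum_{j=1}^LX_j, \tag{1.1}$$

where $g\ge0$ and $\epsilon=\pm1$. The circuit of depth $p\ge1$ has $n=2p$ real angles. Its output and its energy per site are

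$$\psi=e^{i\theta_nH_X/2}e^{i\theta_{n-1}H_Z/2}\cdots e^{i\theta_2H_X/2}e^{i\theta_1H_Z/2}|+\rangle^{\otimes L},\qquad f(\theta)=\frac{\langle\psi|H|\psi\rangle}{L}. \tag{1.2}$$

The function $f$ has period $\pi$ in each angle.

Mbeng, Fazio and Santoro [4] found $2^p$ degenerate minima numerically for $g=0$. Dreyer, Bejan and Granet [5] found the same number in a field for $p\le5$, and conjectured it for all $p$. On the other hand, Wierichs, Gogolin and Kastoryano [6] reported that common optimizers often miss the global minimum on large rings.

In this paper we prove the following three statements.

**(I)** *If the gradient of $f$ vanishes at $\theta$ and the Hessian there has no negative eigenvalue, then $\theta$ is a global minimum.*

**(II)** *If $0<h<1/[8p(1+g)]$, the iteration $\theta\mapsto\theta-h\nabla f(\theta)$ converges to a global minimum from Lebesgue-almost every starting point.*

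**(III)** *If $L\ge2p+2$, then*

$$\min f=-\frac1{p+1}\left[g+\sum_{m=1}^p\sqrt{1+g^2+2g\cos\frac{\pi m}{p+1}}\,\right], \tag{1.3}$$

*and there are exactly $2^p$ minimizers modulo $\pi$. If $L\le2p+1$, then $\min f$ is the ground-state energy per site.*

Some of these minimum values are known. For $g=0$ they were conjectured in [2] and recently proved by Marwaha [7] and, for long even rings, independently by Kol, Ben-Shahar, Sulimany and Englund [8]. E. Jiang [9] has proved the conjecture of Ho and Hsieh [3] that depth $L/2$ gives the ground state when $L$ is even. Those papers construct optimal circuits. Our main result is (I), which concerns all the stationary points.

General convergence theorems for variational circuits assume that the circuit is over-parametrized [10], or can move in every direction [11]. Shallow circuits can have many poor local minima [12]. Statements (I) and (II) need no relation between $p$ and $L$, so they apply in particular to a circuit of fixed depth on an arbitrarily long chain.

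We use Kaufman's spinors [13] to represent the state by a complex polynomial $\Phi$. The energy and the constraints are then linear in $|\Phi|^2$, so the underlying problem is convex. This representation appears for $g\ne0$ in [9], and our construction of the minimum uses interpolation and factorization as that paper does.

Convexity alone does not give (I), because the map from the angles to $|\Phi|^2$ has singularities. These arise when $\Phi$ shares zeros with its conjugate, and when an angle vanishes. Section 4 deals with both. Common factors also play a central part in the work of Legat, Yuan and Parrilo [14] on unconstrained fitting by sums of squares. Saddles produced by inserting idle layers were studied by Sack, Medina, Kueng and Serbyn [15].

## 2 The energy of the circuit

### 2.1 Spinor representatives

The reduction to two-by-two matrices is well known [1]. We give it to fix the signs. Define the anticommuting operators

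$$a_j=X_1\cdots X_{j-1}Z_j,\qquad b_j=X_1\cdots X_{j-1}Y_j,$$

and let $\Gamma=(a_1,\dots,a_L,b_1,\dots,b_L)^T$. The circuit stays in the sector $\prod_jX_j=1$. There

$$X_j=ia_jb_j,\qquad Z_jZ_{j+1}=ib_ja_{j+1},\qquad a_{L+1}=-a_1.$$

Thus $H_X=\frac12\Gamma^T\hat H_X\Gamma$ and $H_Z=\frac12\Gamma^T\hat H_Z\Gamma$, with

$$\hat H_X=\begin{pmatrix}0&iI\\-iI&0\end{pmatrix},\qquad \hat H_Z=\begin{pmatrix}0&iC\\-iC^T&0\end{pmatrix}. \tag{2.1}$$

The non-zero entries of $C$ are $C_{j+1,j}=-\epsilon$ and $C_{1,L}=\epsilon$. Its eigenvalues are the roots of $z^L=\sigma$, where $\sigma=-1$ for $L$ even and $\sigma=\epsilon$ for $L$ odd.

Initially the expectation of $\Gamma\Gamma^T$ is $I-\hat H_X$. The circuit conjugates this matrix by $\hat R=e^{i\theta_n\hat H_X}\cdots e^{i\theta_1\hat H_Z}$, so

$$Lf=-\tfrac12\operatorname{trace}\,(\hat H_Z+g\hat H_X)\hat R\hat H_X\hat R^{-1}.$$

On diagonalizing $C$ and changing a phase, the representatives break into blocks

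$$A=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}0&z\\z^{-1}&0\end{pmatrix}.$$

Put $J=gA+B$, $R=e^{i\theta_nA}\cdots e^{i\theta_1B}$ and $x=(z+z^{-1})/2$. Since $A=2\xi\xi^\dagger-1$ with $\xi=(1,1)^T/\sqrt2$, we obtain

$$f=-\langle E\rangle,\qquad E(x)=(R\xi)^\dagger J(R\xi), \tag{2.2}$$

where $\langle\cdot\rangle$ now denotes the average over the roots of $z^L=\sigma$.

We have $J^2=t^2$, where $t(x)=\sqrt{1+g^2+2gx}$. Also $B=\pm A$ at $z=\pm1$. Hence, for all angles and depths,

$$|E(x)|\le t(x)\quad(-1\le x\le1),\qquad E(\pm1)=g\pm1. \tag{2.3}$$

### 2.2 Laurent polynomials

Represent a Laurent polynomial $v$ by the vector $(v(z),v(1/z))^T/\sqrt2$. Then $\xi$ represents the constant $1$, and

$$(Av)(z)=v(1/z),\qquad (Bv)(z)=zv(1/z).$$

For $|z|=1$ the Hermitian product $[v,v']$ of two such vectors is a polynomial in $x$. It is conjugate-linear in $v$, and $[z^a,z^b]=T_{|a-b|}(x)$, where $T_r$ is the Chebyshev polynomial. If $u$ corresponds to $R\xi$, then

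$$[u,u]=1,\qquad E=[u,Ju]. \tag{2.4}$$

Order the monomials as $1,z,z^{-1},z^2,z^{-2},\dots$, and call the corresponding coefficients $v_0,v_1,v_2,\dots$. Let $V_r$ be the complex span of the first $r+1$ monomials. Write $Q_r=B$ for $r$ odd and $Q_r=A$ for $r$ even.

For $r\ge1$, $Q_r$ permutes the monomials of $V_r$ and interchanges the last two. If $v,v'\in V_r$, then $[v,v']$ has degree at most $r$, and its coefficient of $T_r$ is

$$\bar v_rv'_{r-1}+\bar v_{r-1}v'_r. \tag{2.5}$$

Since $e^{i\theta Q_r}=\cos\theta+iQ_r\sin\theta$, we have $u\in V_n$ and

$$u_n=i^n\prod_{j=1}^n\sin\theta_j,\qquad E=|u_n|^2\,T_{n+1}+\text{terms of lower degree}. \tag{2.6}$$

We need two facts. The first is the usual factorization of quantum signal processing [16].

**(a)** *Every $v\in V_n$ with $[v,v]=1$ equals some $u(\theta)$, up to a phase. If $v_n\ne0$, the angles are unique modulo $\pi$.*

By (2.5), $\operatorname{Re}\bar v_nv_{n-1}=0$. There is therefore a real $\theta_n$ with $v_n\cos\theta_n=iv_{n-1}\sin\theta_n$, which says that $e^{-i\theta_nQ_n}v\in V_{n-1}$. Repeat this until $V_0$ is reached. If $v_n\neq0$, then by (2.6) the last coefficient is non-zero at every stage, and each angle is determined modulo $\pi$.

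Call $\theta$ *regular* if $\sin\theta_j\ne0$ for $1\le j\le n-1$.

**(b)** *At a regular point the real space*

$$\mathcal N=\{v\in V_n:\operatorname{Re}[u,v]=0\} \tag{2.7}$$

*is spanned by $iu,\partial_1u,\dots,\partial_nu$.*

These vectors lie in $\mathcal N$ by (2.4). For the converse we use induction on $n$, allowing odd values, the case $n=0$ being immediate. Given $v\in\mathcal N$, apply $e^{-i\theta_nQ_n}$ to $u,v$, giving $u'\in V_{n-1}$ and $v'\in V_n$. Regularity gives $u'_{n-1}\ne0$, so (2.5) gives $v'_n=icu'_{n-1}$ with $c$ real. Then $v'-icQ_nu'$ lies in $V_{n-1}$, and belongs to the space (2.7) for $u'$. The subtracted term corresponds to $c\,\partial_nu$, which completes the induction.

### 2.3 The polynomial $\Phi$

For polynomials, conjugation and $\operatorname{Re}$ will always act on the coefficients.

First let $g>0$. In the ordered basis $J$ is tridiagonal, with non-zero off-diagonal entries. Every $v\in V_n$ is therefore uniquely of the form $\Psi(J)1$ with $\deg\Psi\le n$. Introduce a variable $\lambda$ by $\lambda^2=1+g^2+2gx$, and set

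$$w(\lambda)=\lambda+g+x=\frac{(\lambda+g)^2-1}{2g}.$$

Since $J^2=\lambda^2$, we have $(\lambda+J)F(J)=F(\lambda)(\lambda+J)$ for any polynomial $F$. Also $[1,J1]=g+x$. It follows that

$$\lambda[v,v']+[v,Jv']=w(\lambda)\,\bar\Psi(\lambda)\Psi'(\lambda), \tag{2.8}$$

where $v'=\Psi'(J)1$. The two terms on the left are the odd and even parts of the right-hand side. Writing $u=\Phi(J)1$, equations (2.4) become

$$\lambda+E(x)=w(\lambda)W(\lambda),\qquad W=\bar\Phi\Phi. \tag{2.9}$$

### 2.4 Zero field

For $g=0$ write $v=\alpha(x)+\beta(x)z$, with $\deg\alpha\le p$ and $\deg\beta\le p-1$, and put $\Psi_\pm=\alpha\pm\beta$. This identifies $V_n$ with the pairs of polynomials of degree at most $p$ having equal coefficients of $x^p$. That coefficient is $2^pv_n$. Taking $\lambda=\pm1$ in the preceding argument gives

$$\pm[v,v']+[v,Bv']=(x\pm1)\bar\Psi_\pm\Psi'_\pm,\qquad E\pm1=(x\pm1)W_\pm, \tag{2.10}$$

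where $W_\pm=\bar\Phi_\pm\Phi_\pm$.

There is also a symmetry, known for the energy from [1]: *$\Phi_+$, and hence $f$, is unchanged by reversing the order of the angles.* To see this, let $z=e^{ik}$ and $\xi'=(e^{ik/2},e^{-ik/2})^T/\sqrt2$. Then $B=2\xi'\xi'^\dagger-1$, and

$$(x+1)\Phi_+=[1+z,u]=2\cos(k/2)\,\xi'^\dagger R\xi.$$

As $\xi^\dagger\xi'$ is real, there is an orthonormal basis in which both vectors are real. In that basis $A,B$ are symmetric, and a real reflection interchanges $\xi$ with $\xi'$ and $A$ with $B$. Transposing $\xi'^TR\xi$ and applying the reflection reverses the angles.

## 3 Calculation of the minimum energy

### 3.1 An interpolating polynomial

The equation $z^M=\sigma'$, with $\sigma'=\pm1$, has exactly $p$ pairs of non-real roots in four cases. In each case let $x_1<\dots<x_p$ be their real parts. We shall construct a circuit of depth $p$ with

$$E(x_m)=t(x_m),\qquad m=1,\dots,p. \tag{3.1}$$

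Let $\rho(x)$ be the multiple of $(1-x)\prod_m(x-x_m)^2$ with $\rho(-1)=1$. With $x=-\cos k$ and $\Delta=\sin(Mk/2)/[M\sin(k/2)]$, the cases are as follows.

| $M$ | $\sigma'$ | $\rho$ |
|---|---|---|
| $2p+2$ | $1$ | $\Delta^2$ |
| $2p+1$ | $1$ | $\cos^2(Mk/2)$ |
| $2p+1$ | $-1$ | $\Delta^2\cos^2(k/2)$ |
| $2p$ | $-1$ | $\cos^2(Mk/2)\cos^2(k/2)$ |

Thus $0\le\rho\le1$ on $[-1,1]$. From its product form, $\rho$ is decreasing for $x\le-1$ and negative for $x>1$.

Take $g>0$. Put $t_0=|1-g|$ and $\mu=\max(1-g,0)$, so that $2\mu-t_0=1-g$. For $s\ge0$ let $\chi_s=-(1+g^2+s)/(2g)\le-1$. We use the elementary integral

$$t-t_0=\frac1\pi\int_0^\infty\frac{(t^2-t_0^2)\sqrt s\,ds}{(t^2+s)(t_0^2+s)}. \tag{3.2}$$

Define

$$K(x)=2\mu+\frac1\pi\int_0^\infty\frac{(t^2-t_0^2)\sqrt s\,ds}{\rho(\chi_s)(t^2+s)(t_0^2+s)},\qquad E_*=t-\rho K. \tag{3.3}$$

Since $t^2-t_0^2=2g(x+1)$ and $t^2+s=2g(x-\chi_s)$,

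$$E_*=t_0-2\mu\rho(x)+\frac{x+1}\pi\int_0^\infty\frac{1-\rho(x)/\rho(\chi_s)}{x-\chi_s}\,\frac{\sqrt s\,ds}{t_0^2+s}.$$

The first fraction in the integrand is a polynomial in $x$, whose coefficients are $O(1/(1+s))$. Hence $E_*$ is a polynomial of degree exactly $2p+1$, with positive leading coefficient. By (3.3) it satisfies (3.1), has $E_*'(x_m)=t'(x_m)$, and has $E_*(\pm1)=g\pm1$.

The last conditions say that $\lambda+E_*$ vanishes at the zeros $-g\pm1$ of $w$. So

$$W=(\lambda+E_*)/w \tag{3.4}$$

is a polynomial in $\lambda$ of degree $2n$. We check that it is non-negative for real $\lambda=\pm t$.

- If $x>1$, then $w(\pm t)>0$. Here $\rho<0<K$, so $E_*>t$.
- If $-1<x<1$, then $w(t)>0>w(-t)$. Comparing (3.2) with (3.3) gives
$$0\le\rho K\le2\mu+t-t_0=t+1-g<2t, \tag{3.5}$$
so $-t<E_*\le t$.
- If $x<-1$ and $g>1$, then $w(\pm t)>0$. Here $K<0<\rho$, so $E_*>t$.
- If $x<-1$ and $g<1$, then $w(\pm t)<0$. The integrands are now negative and $1\le\rho(x)\le\rho(\chi_s)$. Hence $\rho K\ge t+1-g>2t$, so $E_*<-t$.

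For $g=1$, real $\lambda$ always gives $x\ge-1$. Thus in every case we can factor $W=\bar\Phi\Phi$ with $\deg\Phi=n$. By (2.8) and fact (a), $\Phi(J)1$ is the state of a circuit with $E=E_*$.

For $g=0$ take $t=1$, $K=2$ and $E_*=1-2\rho$. Then

$$W_+=\frac{2(1-\rho)}{1+x},\qquad W_-=\frac{2\rho}{1-x} \tag{3.6}$$

are non-negative polynomials of degree $2p$ with the same leading coefficient. Factor them so that $\Phi_+$ and $\Phi_-$ have the same leading coefficient, and use (2.10). This completes the construction.

### 3.2 Short rings

Replacing each term of (2.2) by the largest value allowed in (2.3) gives a lower bound for $f$ that is independent of the depth. It is the free-fermion expression for the ground-state energy [17], including the parity correction at $z=-1$ for the odd antiferromagnetic ring.

Taking $M=L$ and $\sigma'=\sigma$ in section 3.1 attains this bound at depth $\lfloor L/2\rfloor$. By adding zero angles, it is attained whenever $L\le2p+1$.

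### 3.3 Long rings

The average of $T_r$ over the roots of $z^L=\pm1$ vanishes for $0<r<L$. If $L\ge2p+2$, we may therefore replace the average in (2.2) by that over $z^{2p+2}=1$. This is the twisted-ring argument of [4]. It gives

$$f=-\frac1{p+1}\Big[g+\sum_{m=1}^pE(x_m)\Big], \tag{3.7}$$

with the nodes of the first row of the table. Formula (1.3) follows from (2.3) and (3.1).

At any minimizer, $E-t$ has a maximum, equal to zero, at each $x_m$. Together with the values at $\pm1$, this gives $2p+2$ Hermite interpolation conditions, so $E=E_*$. Since $E_*$ has degree $n+1$, equation (2.6) shows that

$$\sin\theta_j\ne0\quad\text{for all }j,\text{ at every minimizer with }L\ge2p+2. \tag{3.8}$$

By fact (a), the minimizers modulo $\pi$ correspond one-to-one to the factorizations $W=\bar\Phi\Phi$, with $\Phi$ taken up to a phase. We show in Appendix B that $W$ has $p$ double real zeros and $p$ distinct conjugate pairs of simple zeros. One member of each pair must be assigned to $\Phi$, so there are $2^p$ minimizers.

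For $g=0$ the real zeros belong to $W_-$ and the conjugate pairs to $W_+$. The relative phase of $\Phi_\pm$ is fixed by their leading coefficients, so the count is the same. This proves (III).

In zero field a minimizer is thus determined by $\Phi_+$. Section 2.4 then gives $\theta_j\equiv\theta_{n+1-j}$ modulo $\pi$, which is the symmetry of the optimal angles observed in [1, 4].

## 4 The stationary points

Call a stationary point *stable* if its Hessian is positive semi-definite. We prove by induction on $p$ that every stable point is a global minimum. At depth zero there is nothing to prove.

### 4.1 Regular points

Let $\theta$ be stable and regular. By fact (b), the functional $v\mapsto\langle\operatorname{Re}[u,Jv]\rangle$ vanishes on $\mathcal N$. There is therefore a linear functional $\Lambda$, on real polynomials in $x$ of degree at most $n$, such that

$$\langle\operatorname{Re}[u,Jv]\rangle=\Lambda(\operatorname{Re}[u,v])\qquad(v\in V_n).$$

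Define the real quadratic form

$$S(v)=\Lambda([v,v])-\langle[v,Jv]\rangle. \tag{4.1}$$

The vector $u$ lies in its kernel. So does $iu$, because $S$ is unchanged by phases. For any angles $\theta'$,

$$f(\theta')-f(\theta)=S(u(\theta')). \tag{4.2}$$

The Hessian in the direction $\delta$ is $2S(\sum_j\delta_j\partial_ju)$. Hence stability and fact (b) give

$$S\ge0\quad\text{on }\mathcal N. \tag{4.3}$$

We shall deduce that $S\ge0$ on all of $V_n$. By (4.2), $\theta$ is then a global minimum.

**The case $g>0$.** By (2.8), $S(v)=\ell(\bar\Psi\Psi)$ for a linear functional $\ell$ on real polynomials in $\lambda$ of degree at most $2n$. Also, $v\in\mathcal N$ precisely when $w\operatorname{Re}(\bar\Phi\Psi)$ is even.

Write $\Phi=D\Phi_0$, where $D$ is the monic greatest common divisor of $\Phi$ and $\bar\Phi$. It is real. Put $d=\deg D$ and $\nu=\deg\Phi$. Regularity gives $(u_{n-1},u_n)\ne(0,0)$, so $\nu$ is $n$ or $n-1$.

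Since $u$ is in the kernel of $S$, $\ell$ vanishes on every $\operatorname{Re}(\bar\Phi\Psi)$. By property (A1) of Appendix A, these are all the real multiples of $D$ of degree at most $n+\nu$. In particular they include those of degree less than $2n$. Thus

$$\ell(F)=\ell(F\bmod D)+cF_{2n}, \tag{4.4}$$

where $F\bmod D$ is the remainder, $F_{2n}$ is the coefficient of $\lambda^{2n}$, and $c$ is a constant. Taking $\Psi=i\lambda^{n-\nu}\Phi$ in (4.3) shows that $c\ge0$.

We now choose a particular direction $\Psi_1$ in $\mathcal N$. If $\Phi_0$ is constant, take $\Psi_1=0$. Otherwise $2d+2\le n+\nu$, and by (A1) we can solve

$$\operatorname{Re}(\bar\Phi\Psi_1)=w(-\lambda)D(\lambda)D(-\lambda). \tag{4.5}$$

The product of this with $w(\lambda)$ is even, as required.

Dividing by $D$ gives $\operatorname{Re}(\bar\Phi_0\Psi_1)=w(-\lambda)D(-\lambda)$. This does not vanish at any non-real zero $\zeta$ of $D$. Indeed, the zeros of $w$ are real, while (2.9) gives

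$$w(\zeta)W(\zeta)-w(-\zeta)W(-\zeta)=2\zeta,$$

so $D(\zeta)$ and $D(-\zeta)$ cannot both be zero. Hence $\Psi_1$ satisfies the hypothesis of property (A2).

Let $\Omega$ be any polynomial of degree at most $n$. For small $\eta>0$, the polynomial $F=\bar\Omega\Omega+\eta$ is non-zero at the zeros of $D$, and positive at the real ones. By (A2), for each small real $\tau\ne0$ there is a real polynomial $r$ of degree less than $d$ such that

$$\Psi=\tau\Psi_1+i\Phi_0r,\qquad \bar\Psi\Psi\equiv F\pmod D. \tag{4.6}$$

The term $i\Phi_0r$ contributes nothing to $\operatorname{Re}(\bar\Phi\Psi)$, so $\Psi$ represents an element of $\mathcal N$. That term has degree less than $n$, so the coefficient of $\lambda^{2n}$ in $\bar\Psi\Psi$ is $O(\tau^2)$. From (4.3) and (4.4),

$$0\le\ell(F\bmod D)+O(\tau^2).$$

Let $\tau\to0$ and then $\eta\to0$. Since $c\ge0$, equation (4.4) gives $\ell(\bar\Omega\Omega)\ge0$, as we wished.

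**The case $g=0$.** If $\sin\theta_n=0$, reversing the angles gives a stable point with the same energy that is not regular. It is covered by section 4.2. We may therefore suppose that $\Phi_\pm$ both have degree $p$. By (2.6) their common leading coefficient is real.

By (2.10), $S(v)=\ell(\bar\Psi_+\Psi_+,\bar\Psi_-\Psi_-)$, where $\ell$ is linear on pairs of real polynomials of degree at most $2p$ with equal coefficients of $x^{2p}$. Putting $F_\pm=\operatorname{Re}(\bar\Phi_\pm\Psi_\pm)$, the condition $v\in\mathcal N$ is

$$(1+x)F_++(1-x)F_-=0. \tag{4.7}$$

Factor $\Phi_\pm=D_\pm\Phi_{0\pm}$ as before. By (A1), any pair of multiples of $D_\pm$ in the domain of $\ell$ can be written as $\operatorname{Re}(\bar\Phi_\pm\Psi_\pm)$. The coefficients of $x^p$ in $\Psi_\pm$ then have equal real parts. Adding a real multiple of $i\Phi_-$ to $\Psi_-$ makes their imaginary parts equal too, so the pair represents an element of $V_n$. Hence $\ell$ vanishes on all these multiples, and depends only on the remainders modulo $D_\pm$.

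If both $\Phi_{0\pm}$ are constant, take $\Psi_{1\pm}=0$. Otherwise choose $\Psi_{1\pm}$ to give

$$F_\pm=(x\mp1)D_+D_-.$$

This pair has degree at most $2p$, has equal leading coefficients, and satisfies (4.7). The polynomials $D_+$ and $D_-$ are coprime, because $(1+x)W_++(1-x)W_-=2$. So (A2) applies to both components, with the same small $\tau$.

The corrections $i\Phi_{0\pm}r_\pm$ have degree less than $p$, so the resulting pair lies in $\mathcal N$. For any pair $\Omega_\pm$ representing an element of $V_n$, we can thus match the remainders of $\bar\Omega_\pm\Omega_\pm+\eta$. Using (4.3) and letting $\eta\to0$ again gives $S\ge0$ on $V_n$.

### 4.2 Points with a vanishing angle

Now let $\theta$ be stable but not regular. By periodicity we may take $\theta_j=0$ for some $j\le n-1$.

The circuit collapses to one of depth $p-1$, with angles $\theta'$. If $j\ge2$, we replace $\theta_{j-1},\theta_j,\theta_{j+1}$ by the single angle $\theta_{j-1}+\theta_{j+1}$. If $j=1$, we omit $\theta_1,\theta_2$. The energy of the shorter circuit is the restriction of $f$ to an affine subspace, so $\theta'$ is stable. By induction it is a global minimum at depth $p-1$.

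If $L<n$, this minimum is the depth-independent bound of section 3.2, so $\theta$ is a global minimum too. We show that the remaining case, $L\ge n$, cannot occur.

Move along the line

$$\theta_{j-1}\to\theta_{j-1}+s,\qquad\theta_{j+1}\to\theta_{j+1}-s, \tag{4.8}$$

omitting the first replacement if $j=1$. The state changes at most by a phase, so $f$ is constant. A positive semi-definite matrix annihilates any vector on which its quadratic form vanishes. Hence the Hessian annihilates the direction (4.8), and

$$\partial_jf=O(s^2)\quad\text{along the line}. \tag{4.9}$$

We can also calculate this derivative exactly. On the line, $u\in V_{n-2}$ and $\partial_ju\in V_n$. Since $[z^a,Az^b]=T_{|a+b|}$ and $[z^a,Bz^b]=T_{|1-a-b|}$,

$$\partial_jE=2\operatorname{Re}[u,J\partial_ju]=\sum_{r=0}^nc_rT_r,\qquad c_n=2\operatorname{Re}\big(\bar u_{n-2}\,\partial_ju_n\big).$$

Because $\theta'$ is optimal, section 3.3 at depth $p-1$ shows that $E=t$ at every non-real root of $z^n=1$. By (2.3) no change of angles can increase these values, nor alter $E(\pm1)$. So $\partial_jE$ vanishes at all $n$ roots.

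Averaging over those roots gives $c_0+c_n=0$. Averaging over $z^L=\sigma$ then gives

$$\partial_jf=c_n\quad(L>n),\qquad\partial_jf=2c_n\quad(L=n), \tag{4.10}$$

where we have used $\sigma=-1$ for even $L$.

Let $\Pi$ be the product of $\sin\theta_k$ over $k\ne j-1,j,j+1$. Applying (2.6) to both circuits,

$$c_n=\begin{cases}-2\Pi^2\sin(\theta_{j-1}+\theta_{j+1})\,\sin(\theta_{j-1}+s)\,\sin(\theta_{j+1}-s),&j\ge2,\\[2pt]-\Pi^2\sin2(\theta_2-s),&j=1.\end{cases} \tag{4.11}$$

By (3.8) for $\theta'$, we have $\Pi\neq0$ and, for $j\ge2$, $\sin(\theta_{j-1}+\theta_{j+1})\neq0$. The two $s$-dependent factors in the first line therefore never vanish together. In both cases $c_n$ has only simple zeros as a function of $s$. This contradicts (4.9), and completes the proof of (I).

## 5 Gradient descent

The first and second partial derivatives of $R\xi$ are unit vectors, and $\|J\|\le1+g$. Each entry of the Hessian of $f$ is thus at most $4(1+g)$ in modulus, and its norm is at most $8p(1+g)$. With the step $h$ of (II), the iterates $\theta^{(k)}$ and their energies $f_k$ satisfy

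$$f_k-f_{k+1}\ge\tfrac12\,|\nabla f(\theta^{(k)})|\;|\theta^{(k+1)}-\theta^{(k)}|. \tag{5.1}$$

Convergence follows by a standard argument [18]. Let $f_k\downarrow f_\infty$. Since $f$ is analytic on a compact torus, the Łojasiewicz inequality gives $|\nabla f|\ge c|f-f_\infty|^\alpha$ whenever $f$ is close to $f_\infty$, for some $c>0$ and $0<\alpha<1$. With (5.1), this bounds the length of the $k$th step, for large $k$, by a constant times

$$(f_k-f_\infty)^{1-\alpha}-(f_{k+1}-f_\infty)^{1-\alpha}.$$

The lengths are summable, so the iterates converge to a stationary point.

We now use a theorem of Lee et al. [19]. If a $C^2$ function on $\mathbb R^n$ has Hessian norm bounded by a constant less than $1/h$, then the starting points from which gradient descent converges to a stationary point with a negative Hessian eigenvalue form a set of measure zero. Together with (I), this proves (II).

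## 6 Critical behaviour

Let $t(\cos k)=\sum_m\hat t_me^{imk}$. The ground-state energy per site of the infinite chain is $-\hat t_0$. By (1.3), the amount by which the best circuit exceeds it is

$$\delta_p=\frac{\mu}{p+1}-2\sum_{l\ge1}\hat t_{2(p+1)l}.$$

For $g>0$, contract the Fourier integrals onto the branch cut inside the unit circle, put $z=-e^{-\kappa}$, and sum over $l$. This gives

$$\delta_p=\frac{\max(1-g,0)}{p+1}+\frac2\pi\int_{|\log g|}^\infty\frac{\sqrt{2g\cosh\kappa-1-g^2}}{e^{2(p+1)\kappa}-1}\,d\kappa. \tag{6.1}$$

Hence, as $p\to\infty$,

$$\delta_p\sim\begin{cases}(1-g)/(p+1),&g<1,\\[2pt] \pi/[12(p+1)^2],&g=1,\\[2pt] g^{-2p-2}\sqrt{(g^2-1)/[8\pi(p+1)^3]},&g>1.\end{cases} \tag{6.2}$$

At the critical field the sum (1.3) is simply

$$\min f=-\frac1{p+1}\cot\frac{\pi}{4(p+1)}.$$

The three forms in (6.2), and the constant $\pi/12$, were found numerically in [5].

Most of the calculations in [5], including the count of minima, start from the state with all spins up and apply the two generators in the opposite order. That state is a superposition of the ferromagnetic ground states in the two parity sectors. In each sector the effect is to interchange $A$ and $B$ in the initial state and the circuit. For $L\ge2p+2$, the energy at field $g'>0$ is therefore $g'$ times our $f$ at $g=1/g'$, so our results cover that setting too.

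## 7 Summary

We have shown that the QAOA energy on the Ising ring has no false local minima at any depth. Every stationary point other than a global minimum has a negative Hessian eigenvalue, and gradient descent almost surely reaches the optimum. For long rings the optimum is (1.3), attained at exactly $2^p$ points.

We have not bounded the number of descent steps. Our results allow an optimizer to spend a long time near a saddle, but they show that a failure to converge on this circuit cannot be caused by a true local minimum.

## Appendix A. Two properties of polynomials

Let $\Phi=D\Phi_0$ have degree $\nu\le N$, where $D=\gcd(\Phi,\bar\Phi)$ is monic of degree $d$. Then $\Phi_0$ and $\bar\Phi_0$ are coprime, so $\Phi_0$ has no real zeros.

**(A1)** *As $\Psi$ runs over the complex polynomials of degree at most $N$, $\operatorname{Re}(\bar\Phi\Psi)$ runs over all real multiples of $D$ of degree at most $N+\nu$.*

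The image is contained in this space. By coprimality, the kernel consists of the polynomials $i\Phi_0r$, with $r$ real and $\deg r\le N-\nu+d$. The image therefore has real dimension

$$2N+2-(N-\nu+d+1)=N+\nu-d+1,$$

which is the dimension of the space.

**(A2)** *Suppose $\operatorname{Re}(\bar\Phi_0\Psi_1)$ is non-zero at every common zero of $D$ and $\bar\Phi_0\Phi_0$. Let $F$ be a real polynomial that is non-zero at the zeros of $D$ and positive at the real ones. Then for all sufficiently small real $\tau\ne0$ there is a real polynomial $r$, of degree less than $d$, such that $\Psi=\tau\Psi_1+i\Phi_0r$ satisfies $\bar\Psi\Psi\equiv F\pmod D$.*

If $d=0$, take $r=0$. Otherwise the congruence is

$$\bar\Phi_0\Phi_0\,r^2+\tau b\,r+\tau^2\bar\Psi_1\Psi_1-F\equiv0,\qquad b=i(\Phi_0\bar\Psi_1-\bar\Phi_0\Psi_1).$$

Its coefficients are real polynomials. Evaluate them at a zero $\zeta$ of $D$, and regard the result as an equation for the number $r(\zeta)$.

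If $\bar\Phi_0\Phi_0(\zeta)\ne0$, the discriminant tends to $4F(\zeta)\bar\Phi_0\Phi_0(\zeta)$ as $\tau\to0$. This is non-zero, and is positive when $\zeta$ is real. So there is a simple root, which is real when $\zeta$ is real.

If $\bar\Phi_0\Phi_0(\zeta)=0$, then $\zeta$ is not real and exactly one of the two factors vanishes. Hence $b(\zeta)$ is $\pm2i$ times the value of the polynomial $\operatorname{Re}(\bar\Phi_0\Psi_1)$ at $\zeta$, which is non-zero. The equation is linear, and again has a simple root.

By the implicit function theorem each root extends to an analytic solution near $\zeta$. Choose conjugate solutions near conjugate zeros. Let $r$ be the polynomial of degree less than $d$ that matches these solutions to the multiplicity of each zero of $D$. It is real, by uniqueness of Hermite interpolation, and it satisfies the congruence.

## Appendix B. The zeros of $W$

Take the first row of the table in section 3.1. In the upper half of the $x$-plane, with the principal square root for $t$, define

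$$G=\frac{\rho K}{2t}=\frac{t-E_*}{2t}.$$

We show that $G=1$ at $p$ distinct points.

For $g>0$, equation (3.3) gives $\operatorname{Im}K>0$, since $(t^2-t_0^2)/(t^2+s)$ has positive imaginary part. For $g=0$ we have $K=2$. Thus $G$ has no zeros in the half-plane, and we can define $\log G$ by

$$\arg G=\pi+\arg(x-1)+2\sum_m\arg(x-x_m)+\arg K-\arg t,$$

with all the arguments on the right in $[0,\pi]$, and $\arg t\le\pi/2$.

The points $x_1,\dots,x_p,1$ bound $p$ open intervals. Call them $I_1,\dots,I_p$, from right to left. Both $K$ and $t$ are analytic and positive at real $x>-1$. The boundary behaviour of $G$ is therefore as follows.

- $\arg G$ tends to $\pi$ on $x>1$, and to $2\pi j$ on $I_j$.
- To the left of $x_1$, every limiting value of $\arg G$ is at least $2\pi(p+1)-\pi/2$.
- $G\to0$ at the zeros of $\rho$, and $G\to\infty$ at infinity.

Let $\gamma_j$ be the maximum of $\log|G|$ on $I_j$. It is negative, by (3.5) if $g>0$, and because $G=\Delta^2<1$ there if $g=0$. Consider the set of real $a>\gamma_j$ for which $\log G$ takes the value $a+2\pi ij$ in the upper half-plane.

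This set is open, by the open mapping theorem.

It is non-empty. The function $\log G-2\pi ij$ extends analytically across $I_j$ and is real there. Near its maximum on $I_j$ it takes real values slightly greater than $\gamma_j$. It must do so at non-real points, and these occur in conjugate pairs.

It is also closed in $(\gamma_j,\infty)$. If $\log G$ tends to $a+2\pi ij$ along a sequence, with $a>\gamma_j$, then the boundary behaviour above prevents that sequence from accumulating on the real axis or at infinity.

The set is therefore all of $(\gamma_j,\infty)$, and contains $0$. So for each $j$ there is a point $y_j$ with $\log G(y_j)=2\pi ij$. These $p$ points are distinct, and $E_*+t=0$ at each of them.

For $g>0$, the numbers $t(y_j)$ and their conjugates are $2p$ distinct non-real zeros of the polynomial (3.4). Each of the $p$ real numbers $-t(x_m)$ is a zero of order at least two. Since $W$ has degree $4p$, this accounts for all its zeros, with their exact multiplicities.

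For $g=0$, the $y_j$ and their conjugates are all the $2p$ zeros of $W_+$, and the $x_m$ are the double zeros of $W_-$.
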